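\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Sc}{\mathsf{Sc}}
\newcommand{\Gf}{\mathsf{Gf}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\Dense}{\mathsf{Dense}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[MSO on countable linear orders as a model companion]{Monadic second order logic on countable linear orders as a model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

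\begin{abstract}
Monadic second order logic on a linear order $L$ can be read as the first-order theory of the Boolean algebra $\Pow(L)$ with temporal operators. For $L=\omega$, Ghilardi and van Gool showed that this theory is the model companion of a universal theory of temporal algebras.

We extend their theorem to all countable linear orders. We give a finite signature and finitely many universal axioms whose model companion is the monadic second order theory of countable linear orders. One further axiom specializes the result to the rationals, the integers, the countable ordinals, the scattered orders, the finite orders, or $\omega$.

The proof consists of a completeness theorem for the axioms and an existential normal form for monadic second order logic on countable words, where the ordinary existential fragment is known to be too weak.
\end{abstract}
\maketitle

\section{Introduction}

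Over the natural numbers, every formula of monadic second order logic (MSO) is equivalent to one that starts with existential set quantifiers and is otherwise first-order. This follows from B\"uchi's work on automata \cite{Buc}. Ghilardi and van Gool \cite{GvG} turned this normal form into a theorem of model-theoretic algebra: MSO on $\omega$, regarded as the first-order theory of $\Pow(\omega)$ with a few temporal operators, is the model companion of a finitely axiomatized universal theory. Thus the temporal axioms determine MSO in the way that the field axioms determine the theory of algebraically closed fields. The same authors obtained analogous results for the binary tree and for bisimulation-invariant MSO on trees \cite{GvG2}. Linkhorn \cite{Lin} proved model completeness for MSO on finite linear orders and for weak MSO on a dense order.

MSO remains decidable on the class of all countable linear orders \cite{She}, but there the starting point of these arguments is lost. Automata on linear orders capture MSO in the countable scattered case and fail to do so in general \cite{BBCR}. Carton, Colcombet and Puppis \cite{CCP} showed that an $\exists\forall$ prefix of set quantifiers always suffices on countable words, and that the universal block cannot be removed. Consequently, no enrichment of Until by first-order definable operators makes the theory model complete. The results on trees do not apply either: a countable order can be laid out in the binary tree, but the layout is not available inside the order.

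In this paper we prove that the characterization nevertheless holds for all countable linear orders (Theorem~\ref{thm:main}). Besides first-order definable operators, the signature has two relations, expressing scatteredness and absence of gaps, and greatest fixed point operators modelled on the tangled derivative of spatial logic \cite{GH}. We show that these can replace the whole universal block in the normal form of \cite{CCP}, whatever the formula (Theorem~\ref{thm:normal}). We also show that their universal theory has a finite axiomatization, which we write down. For $\omega$ we recover the theorem of \cite{GvG} in its version with Until and Since. To our knowledge, the results for $\Q$, for the countable ordinals and for the scattered orders are new.

Several of our methods are borrowed. The completeness proof begins with a step-by-step construction in the style of Burgess and Xu \cite{Bur,Xu}, extended by an operator related to the gap connectives of Gabbay, Hodkinson and Reynolds \cite{GHR}. It then uses the condensation technique of Doets \cite{Doe} together with expressive completeness, as Venema \cite{Ven} and Reynolds \cite{Rey} did for well-orders and the reals. The normal form uses the algebras of \cite{CCP}, the idea from that paper of guessing values and checking their consistency, and induction on Green's relations as in \cite{Boj,CS}.

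Section~\ref{sec:statement} contains the axioms and the main theorem. Completeness is proved in Section~\ref{sec:companion} and model completeness in Section~\ref{sec:mc}. Section~\ref{sec:concl} lists some open questions.

\section{Definitions and statement of the main theorem}\label{sec:statement}

A \emph{chain} is a non-empty, finite or countable linear order. Convex sets are non-empty. A chain is \emph{dense} if it has at least two points and no two adjacent points, and \emph{scattered} if it has no dense subset. A \emph{condensation} is an equivalence relation with convex classes; the classes again form a chain. A \emph{gap} of a convex set $K$ is a partition $K=K_1+K_2$ into a lower part with no last point and an upper part with no first point, both non-empty. It is a \emph{$c$-gap} if the set $c$ is cofinal in $K_1$ and coinitial in $K_2$. The signs $+$ and $-$ stand for right and left. A point $x$ is a \emph{$+$-limit} of $Z$ if $x$ is not last and $(x,y)$ meets $Z$ for all $y>x$; the definition of $-$-limit is symmetric. We shall use two simple facts.
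\begin{itemize}
\item[($\dagger$)] If $Z\neq\emptyset$ and every point of $Z$ is a limit of $Z$ from some side, then $Z$ is not scattered. Indeed, identifying adjacent points of $Z$ gives a dense chain.
\item[($\ddagger$)] If $K$ is convex and $c\cap K$ is not scattered, then $K$ has a $c$-gap. Indeed, a copy of $\Q$ in $c\cap K$ has uncountably many gaps, and only countably many are filled by points of $K$.
\end{itemize}

Let $L$ be a chain and $a\subseteq L$. An \emph{$a$-block} is a maximal convex subset of $a$. An \emph{$a$-piece} is a block of $a$ or of its complement. For signs $\eps,\delta$, define
\begin{align*}
U^+(a,b)&:=\{x \mid (x,y)\subseteq a \text{ for some } y\in b \text{ with } y>x\},\\
N^+(a,b)&:=\{x\in a \mid \text{the $a$-piece of $x$ has a successor piece, which meets } b\},\\
\partial_a^\eps c&:=\{x \mid \text{the $a$-piece of $x$ is an $\eps$-limit of the $a$-pieces meeting } c\},\\
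\Theta^{\eps\delta}(a,c,d)&:=\text{the greatest $z\subseteq L$ such that } z\subseteq c\cap\partial_a^\eps(d\cap\partial_a^\delta z).
\end{align*}
Let $U^-,N^-$ be the mirror images of $U^+,N^+$, so that $U^+$ and $U^-$ are Until and Since. We omit the superscript $+$ on $U$ and $N$ when convenient. Finally, put
\begin{align*}
\Sc(a,c)&\iff c\cap K \text{ is scattered for every $a$-block } K,\\
\Gf(a,c)&\iff \text{no $a$-block has a $c$-gap}.
\end{align*}
Our signature consists of the Boolean operations, $U^\pm$, $N^\pm$, the four operations $\Theta^{\eps\delta}$, and $\Sc,\Gf$. (For a purely algebraic signature, replace the two relations by their characteristic functions, with values $\bot,\top$.) All these symbols are MSO-definable, and $x<y$ if, and only if, $\{x\}\subseteq U(L,\{y\})$. So first-order logic on $\Pow(L)$ is a notational variant of MSO on $L$.

A term is \emph{elementary} if it uses only the Boolean operations, $U^\pm$ and $N^\pm$. A \emph{pattern} is a sequence $t_1,\dots,t_k$ of elementary terms with some designated indices. An interval \emph{matches} the pattern if it is a sum $I_1+\dots+I_k$ of convex sets with $I_j\subseteq t_j$, where $I_j$ is a singleton for each designated $j$. We need Stavi's theorem, in the form given by Rabinovich.

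\begin{theorem}\label{thm:stavi}
The following hold, uniformly over all chains, for first-order formulas in $<$ and unary predicates.
\begin{enumerate}
\item Each formula $\varphi(x)$ defines the same set as some elementary term.
\item For each formula $\varphi(x,y)$ there are finitely many patterns such that, for $x<y$, $\varphi(x,y)$ holds if, and only if, $[x,y]$ matches one of them.
\end{enumerate}
\end{theorem}
\begin{proof}
With Stavi's connectives in place of $N^\pm$, this is \cite[Lem.~3.3, Prop.~4.3, Thm.~4.4]{Rab}. In (ii), the conjuncts with at most one free variable in the normal formulas of \cite{Rab} are absorbed into conditions on the endpoints. It remains to express Stavi's connectives.

Let $G$ be the set of $x\in a$ whose $a$-block ends above at a gap of the chain. This set is definable from $U$ \cite[Sec.~2]{Rab}. Stavi's Until is $U(a,H)$, where $H$ consists of the $x\in G$ such that $b$ holds throughout some interval starting at that gap. Let $d:=G\wedge\neg U(a,a\wedge\neg U(a,a\wedge\neg b))$, the union of the blocks in $G$ in which $\neg b$ is cofinal, and let $e:=d\vee\neg b$. Then
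\[H=\bigl(G\wedge\neg d\wedge U(a,a\wedge U(b,\neg a))\bigr)\vee\bigl(d\wedge N(e,\top)\wedge\neg U(e,e\wedge\neg a)\bigr).\]
For $x\in G\setminus d$ this is clear, as $b$ holds just below the gap. For $x\in d$, the second disjunct says that $e$ fails on an interval starting at the gap. This is equivalent to $b$ holding on such an interval, because the $a$-blocks just above the gap then lie inside $b$, hence outside $d$. The past connective is symmetric.
\end{proof}

Accordingly, we fix elementary terms for $\partial^\pm_ac$, and elementary equations for the following two first-order properties.
\begin{itemize}
\item $\Edge(a,c,e)$: some $c$-gap of an $a$-block is the upper or lower end of an $e$-piece.
\item $\Dense(a,c,e)$: for some $[x,y]\subseteq a$, the set $c\cap[x,y]$ becomes dense when points lying in a common $e$-block are identified.
\end{itemize}

\begin{definition}\label{def:alg}
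A \emph{temporal algebra} is a structure for our signature whose Boolean reduct is a Boolean algebra, and which satisfies the following axioms and the mirror images of (A1)--(A8). Here $Q$ ranges over $\Sc$ and $\Gf$.
\begin{itemize}
\item[(A1)] $\bot\neq\top$, and if $a\neq\bot$ then $a\vee U^+(\top,a)\vee U^-(\top,a)=\top$.
\item[(A2)] $b\wedge U^+(a,c)=\bot$ iff $c\wedge U^-(a,b)=\bot$, and\\ $b\wedge N^+(a,c)=\bot$ iff $c\wedge N^-(\neg a,b)=\bot$.
\item[(A3)] $U(a\wedge a',b)=U(a,b)\wedge U(a',b)$.
\item[(A4)] $U(a,a\wedge U(a,b))\leq U(a,b)\leq U(U(a,b),b)$.
\item[(A5)] $U(a,b)\wedge U(a',b')\leq U(\top,(b\wedge b')\vee(b\wedge a')\vee(a\wedge b'))$.
\item[(A6)] $a\wedge U(a,N(a,b))\leq N(a,b)\leq a\wedge U\bigl(N(a,b)\vee(\neg a\wedge U(\neg a,b)),b\bigr)$.
\item[(A7)] If $b\wedge(a\vee a')=\bot$, then $a'\wedge N(a,b)\wedge U(a\leftrightarrow a',b)\leq N(a',b)$.
\item[(A8)] $a\wedge U(c,b\wedge\neg a)\leq N(a,b)\vee U(\top,c\wedge\neg a\wedge U(c,c\wedge a))$.
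\item[(B)] $\Theta^{\eps\delta}(a,c,d)$ is the greatest $z$ with $z\leq c\wedge\partial^\eps_a(d\wedge\partial^\delta_az)$.
\item[(C1)] $Q(a,c)$ holds if $a\wedge c=\bot$ or $a\wedge U(a,a)=\bot$. If $Q(a,c)$, $a'\leq a$ and $c'\leq c$, then $Q(a',c')$.
\item[(C2)] $\Gf(a,c)$ implies $\Sc(a,c)$ and the negation of $\Edge(a,c,e)$.\\ $\Sc(a,c)$ implies the negation of $\Dense(a,c,e)$.
\item[(C3)] Suppose that $Q(a\wedge\neg e,c)$ and, in case $Q=\Gf$, that $\Edge(a,c,e)$ fails. Then $Q(a,c)$ follows from either of
\begin{itemize}
\item[(a)] $Q(a,e)$;
\item[(b)] $Q(a\wedge e,c)$ and $a\wedge e\wedge U(a,a\wedge\neg e)=\bot$.
\end{itemize}
\end{itemize}
\end{definition}

These are finitely many universal sentences, and every $\Pow(L)$ satisfies them. We comment on the less obvious ones. For (A7), take the smaller of the witnesses for $N$ and $U$. Axiom (A8) says that, on the way from a point of $a$ to a point outside $a$, either $a$ changes only once or it becomes true again. The first implication in (C2) is ($\ddagger$).

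The equation in (C3)(b) says that $e$ is a final segment of each $a$-block, so the block splits into at most two parts, to which the hypotheses apply. For (C3)(a) with $Q=\Sc$, a copy of $\Q$ in an $a$-block has a non-trivial interval whose convex hull avoids the scattered set $e$. For $Q=\Gf$, the set $e$ is absent near one side of any gap of an $a$-block. So the gap lies in an $(a\wedge\neg e)$-block or is an end of an $e$-piece.

Let $T$ be the theory of temporal algebras, and let $T^*$ be the set of first-order sentences true in $\Pow(L)$ for all chains $L$. To say that $T^*$ is the \emph{model companion} of $T$ means that it is a \emph{companion} of $T$ (the two theories have the same universal consequences) and is \emph{model complete} (modulo $T^*$, every formula is equivalent to an existential one).

\begin{theorem}\label{thm:main}
The theory $T^*$ of the algebras $\Pow(L)$, for $L$ a countable linear order, is the model companion of the finitely axiomatized universal theory $T$.
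\end{theorem}

\begin{corollary}\label{cor:main}
For any quantifier-free sentence $\chi$, the theory of those $\Pow(L)$ that satisfy $\chi$ is the model companion of $T\cup\{\chi\}$. If none of these chains has a gap, all symbols other than $U^\pm$ and the Boolean operations can be eliminated.
\end{corollary}
\begin{proof}
The theory in question is $T^*\cup\{\chi\}$, so it is model complete. A model of $T\cup\{\chi\}$ embeds in a model of $T^*$, which again satisfies $\chi$. Chains without gaps are scattered by ($\ddagger$). On them $\Sc$ and $\Gf$ always hold, $\Theta^{\eps\delta}$ is constantly $\bot$ by ($\dagger$), and $N^\pm$ are given by terms in $U^\pm$, by Kamp's theorem \cite{Kam}. These definitions are universal sentences, so they follow from $T\cup\{\chi\}$.
\end{proof}

By Theorem~\ref{thm:stavi}, $\chi$ can be any Boolean combination of first-order properties of $L$ with $\Sc(\top,\top)$ and $\Gf(\top,\top)$. This covers $\Q$ and the class of scattered chains. With Until and Since alone, it covers $\omega$, $\Z$, the finite chains and the non-zero countable ordinals. For instance, the latter are the chains with a first point and no gaps in which every non-last point has a successor.

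\section{$T^*$ is a companion of $T$}\label{sec:companion}

Since $T\subseteq T^*$, the first half of Theorem~\ref{thm:main} amounts to the following completeness theorem.

\begin{theorem}\label{thm:compl}
A quantifier-free formula that is satisfiable in some temporal algebra is satisfiable in $\Pow(L)$ for some chain $L$.
\end{theorem}

We first represent the elementary operations correctly on a chain (Proposition~\ref{prop:rep}). We then modify this chain twice, keeping a large part of its first-order theory. The first modification removes unwanted gaps and dense subsets (Proposition~\ref{prop:legal}), and the second inserts the missing ones (Proposition~\ref{prop:insert}).

\medskip\noindent\textbf{Notation.} A \emph{word} is a chain labelled by a finite alphabet, and a \emph{factor} is its restriction to a convex set. We write $u\equiv_nv$ if $u$ and $v$ satisfy the same first-order sentences of quantifier depth $n$. This relation has finitely many classes, each first-order definable, and it is preserved by ordered sums. We write $u^K$ for the sum of copies of $u$ indexed by a chain $K$.

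\begin{proposition}\label{prop:rep}
For every countable temporal algebra $A$ there are a chain $L$ and an injection $h\colon A\to\Pow(L)$ that preserves the Boolean operations, $U^\pm$ and $N^\pm$.
\end{proposition}
\begin{proof}
By (A2), $U^+(a,-)$ is conjugate to $U^-(a,-)$, and $N^+(a,-)$ to $N^-(\neg a,-)$. In particular these maps preserve finite joins. For ultrafilters $p,q$, write $pR_aq$ if $U(a,b)\in p$ for all $b\in q$, and $pS_aq$ if $N(a,b)\in p$ for all $b\in q$. As usual for conjugate operators, the same relations are obtained from $U^-(a,-)$ and $N^-(\neg a,-)$. Also, $U(a,b)\in p$ if, and only if, $pR_aq$ for some $q\ni b$, and likewise for the other three operators.

Put $R:=R_\top$. If $pRq$, then $\Gamma(p,q):=\{a\mid pR_aq\}$ is a possibly improper filter, by (A3). In this case we say that $r$ is \emph{between} $p$ and $q$ if $\Gamma(p,q)\subseteq r$.

\medskip\noindent\textbf{Claim.}
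\begin{enumerate}
\item If $pR_aq$ and $r$ is between $p$ and $q$, then $a\in r$ and $pR_arR_aq$. Conversely, $a\in r$ and $pR_arR_aq$ imply $pR_aq$.
\item If $pS_aq$, then $pRq$ and $a\in p\setminus q$. Moreover, for $r$ between $p$ and $q$, either $a\in r$ and $pR_arS_aq$, or $a\notin r$ and $pS_arR_{\neg a}q$. Conversely, if $a\in p\setminus q$, each of $pR_arS_aq$ and $pS_arR_{\neg a}q$ implies $pS_aq$.
\item If $pRq$ and $pRr$, then $q=r$, or $r$ is between $p$ and $q$, or $q$ is between $p$ and $r$.
\item If $pS_aq$, $a'\in p\setminus q$ and $(a\leftrightarrow a')\in\Gamma(p,q)$, then $pS_{a'}q$.
\item If $pRq$ and $a\in p\setminus q$, but not $pS_aq$, then there are $r,r'$ between $p$ and $q$ with $a\in r'\setminus r$ and $rR_cr'$ for all $c\in\Gamma(p,q)$.
\end{enumerate}

\noindent\emph{Proof of Claim.}
(i) For $b,b'\in q$, (A3) and (A4) give $U(a,b\wedge b')\leq U(U(a,b),b')$. So $U(a,b)\in\Gamma(p,q)\subseteq r$, which proves $rR_aq$. The relation $pR_ar$ is symmetric, and the converse is the first inequality of (A4).

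(ii) In the same way, (A6) puts $N(a,b)\vee(\neg a\wedge U(\neg a,b))$ in $\Gamma(p,q)$ for each $b\in q$. As $N(a,b)\leq a$, we get $rS_aq$ if $a\in r$, and $rR_{\neg a}q$ otherwise. The mirror image of (A6) gives the relations between $p$ and $r$. The converse uses the first inequality of (A6) and its mirror image.

(iii) Otherwise, choose $a\in\Gamma(p,q)\setminus r$ and $a'\in\Gamma(p,r)\setminus q$, and disjoint $b\in q$, $b'\in r$ with $b\leq\neg a'$, $b'\leq\neg a$. Then (A5) gives $\bot\in p$.

(iv) Apply (A7) to the $b\in q$ that lie below $\neg a\wedge\neg a'$.

(v) Choose $b\in q$ with $N(a,b)\notin p$. For $c\in\Gamma(p,q)$, (A8) gives $c\wedge\neg a\wedge U(c,c\wedge a)\neq\bot$. So the pairs $(r,r')$ with $c\wedge\neg a\in r$, $c\wedge a\in r'$ and $rR_cr'$ form a non-empty closed set in the square of the Stone space. These sets are downward directed, so they have a common point. The Claim is proved.

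\medskip
A \emph{network} is a finite chain with a labelling $\mu$ by ultrafilters such that $\mu(x)R\mu(y)$ for consecutive $x<y$. A consecutive pair may carry finitely many \emph{marks} $a\in A$, subject to $\mu(x)S_a\mu(y)$. For arbitrary $x<y$, say that $a$ is \emph{promised} on $(x,y)$ if it belongs to the label of each point of $(x,y)$ and to $\Gamma$ of each consecutive pair in $[x,y]$. By (i), this implies $\mu(x)R_a\mu(y)$.

We allow four ways of extending a network: adding a first or last point; adding a mark; inserting into an unmarked consecutive pair two points as in (v); and inserting into a consecutive pair one point whose label is between the two labels. In the last case each mark $a$ passes to the new pair on which $a$ changes, as (ii) permits. By (i), promises persist. By (ii), once $(x,y)$ is marked $a$, the points of $[x,y]$ whose label contains $a$ form an initial segment in all later extensions.

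Each of the following tasks can be carried out by finitely many extensions.

(a) \emph{Provide a witness for $U(a,b)\in\mu(x)$ or $N(a,b)\in\mu(x)$, and symmetrically for $U^-,N^-$.} Choose $q\ni b$ with $\mu(x)R_aq$, respectively $\mu(x)S_aq$. Start at $x$. If the current point is last, append a point labelled $q$. Otherwise, by (iii), either the next point has label $q$, or we can insert a point labelled $q$ just before it, or its label is between the current label and $q$. In the third case, move to the next point and continue. We reach a point $y$ labelled $q$. In the case of $U$, (i) shows that $a$ is promised on $(x,y)$. In the case of $N$, (i) and (ii) show that $[x,y]$ consists of a part on which $a$ holds and is promised, followed by a part on which $\neg a$ holds and is promised. The consecutive pair joining the two parts is related by $S_a$, and we mark it with $a$.

(b) \emph{If $a$ is not promised on $(x,y)$, provide a point of $(x,y)$ whose label omits $a$.} If there is none yet, some consecutive pair has $a\notin\Gamma$. Insert an ultrafilter containing $\Gamma\cup\{\neg a\}$ there.

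(c) \emph{If $x<y$ and $a\in\mu(x)\setminus\mu(y)$, provide points $z<z'$ in $[x,y]$ with $\mu(z)S_a\mu(z')$ or with $a\in\mu(z')\setminus\mu(z)$.} Take a consecutive pair in $[x,y]$ on which $a$ changes from true to false. If it is related by $S_a$, stop. If not, and it is unmarked, use (v). If it carries a mark $e$, then $(a\leftrightarrow e)\notin\Gamma$ by (iv). Insert a point at which $a$ and $e$ differ. The new pair on which $a$ changes has fewer marks, and we repeat the procedure with it.

Starting from one point, build an increasing sequence of networks in which every task is eventually carried out. Let $L$ be the union and put $h(a):=\{x\mid a\in\mu(x)\}$. This is a Boolean homomorphism. By (a), $h(U(a,b))\subseteq U(ha,hb)$ and $h(N(a,b))\subseteq N(ha,hb)$. If $(x,y)\subseteq h(a)$, then $\mu(x)R_a\mu(y)$ by (b), which gives the reverse inclusion for $U$. Suppose that $x\in h(a)$ and that $y$ lies in the next $h(a)$-piece. Task (c) then yields $z<z'$ in $[x,y]$ with $\mu(z)S_a\mu(z')$. We have $[x,z]\subseteq h(a)$ and $[z',y]\subseteq h(\neg a)$, so $\mu(x)S_a\mu(y)$ by (ii). This gives the reverse inclusion for $N$. The past operators are symmetric, and (A1) now implies that $h$ is injective.
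\end{proof}

Fix a countable temporal algebra $A$, and identify it with its image in $\Pow(L)$. The symbols $\Theta^{\eps\delta},\Sc,\Gf$ need not have their intended meaning in $A$. \emph{Definable} will mean first-order definable in $L$ from elements of $A$, without point parameters. By Theorem~\ref{thm:stavi}, definable sets belong to $A$.

Let $\Delta$ be a non-empty finite set of pairwise disjoint elements of $A$. A convex set is \emph{$(\Delta,m)$-long} if it contains $m$ disjoint convex sets, each meeting every member of $\Delta$.

\begin{lemma}\label{lem:stretch}
Let $\sim$ be a definable condensation. There are $m\geq2$ and a partition of $L$ into finitely many definable \emph{colours} with the following property. If $x<y<z$, $x\sim y$, and $[x,y]$ is $(\Delta,m)$-long, where $\Delta$ is the set of colours meeting $[x,z]$, then $x\sim z$.
\end{lemma}
\begin{proof}
Take the patterns that Theorem~\ref{thm:stavi} gives for $\sim$, and let $m$ be twice their maximal length. For each pattern $t_1,\dots,t_k$, let $s_j$ be the set of points at which some closed interval matching $t_j,\dots,t_k$ begins. Choose the colours so that all $t_j$ and $s_j$ are unions of colours.

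Let $[x,y]=I_1+\dots+I_k$ be a match. Some $I_j$ contains two of the $m$ convex sets. Then $j$ is not designated, and $I_j\subseteq t_j\cap s_j$. Since $I_j$ meets every colour in $\Delta$, we get $[x,z]\subseteq t_j\cap s_j$. So some $[z,z']$ matches $t_j,\dots,t_k$. Prolonging $I_j$ through the first part of this match shows that $[x,z']$ matches the whole pattern. Hence $x\sim z'$, and so $x\sim z$.
\end{proof}

\begin{lemma}\label{lem:slice}
Given a definable condensation, $\Delta$ and $m$, there are disjoint sets $s_1,\dots,s_r$, definable from the condensation and $\Delta$, with the following properties. Each class that is not $(\Delta,m)$-long is the sum of its non-empty intersections with $s_1,\dots,s_r$, in this order. Each $s_j$ is disjoint from some member of $\Delta$ or meets every class in at most one point.
\end{lemma}
\begin{proof}
Let $\tau_1,\dots,\tau_k$ be an enumeration of $\Delta$ repeated $m$ times. Let $\ell(x)$ be the largest $i\leq k$ such that the class of $x$ contains points $x_1<\dots<x_i<x$ with $x_j\in\tau_j$. Then $\ell$ is non-decreasing on each class, and $\ell<k$ on classes that are not long. If $\ell(x)=i<k$ and $x\in\tau_{i+1}$, then $\ell>i$ at all later points of the class. So we may take the sets $\{\ell=i\}\setminus\tau_{i+1}$ and $\{\ell=i\}\cap\tau_{i+1}$, for $i=0,\dots,k-1$.
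\end{proof}

\begin{lemma}\label{lem:definable}
Let $\sim$ be a definable condensation and let $a,c\in A$.
\begin{enumerate}
\item If the cut between two adjacent classes is a $c$-gap of an $a$-block, then $\Gf(a,c)$ fails in $A$.
\item Let $I$ be a convex set of classes, of order type $\Q$. If all these classes lie in $a$, and those meeting $c$ are dense in $I$, then $\Sc(a,c)$ fails in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m$ and the colours from Lemma~\ref{lem:stretch}.

(i) Let $C<C'$ be the classes. Suppose that every colour coinitial in $C'$ is cofinal in $C$. Choose $x\in C$ and $z\in C'$ so close to the gap that all colours meeting $[x,z]$ are cofinal in $C$. Lemma~\ref{lem:stretch}, with $y\in C$ large enough, gives $x\sim z$, which is absurd. So some colour $e$ is coinitial in $C'$ and not cofinal in $C$. The gap is then the upper end of an $e$-piece, and (C2) applies.

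(ii) Shrink $I$ so that each colour occurring in $I$ meets a dense set of its classes, and let $\Delta$ be the set of these colours. By Lemma~\ref{lem:stretch}, no class in $I$ is $(\Delta,m)$-long. Apply Lemma~\ref{lem:slice}. After shrinking $I$ again, some $c':=c\wedge s_j$ meets a dense set of classes in $I$. Put $e:=s_j$ if $s_j$ is disjoint from a member of $\Delta$, and $e:=\bot$ otherwise. Two distinct points of $c'$ in $\bigcup I$ lie in a common $e$-block exactly when they are equivalent. So $\Dense(a,c',e)$ holds, and (C1), (C2) apply.
\end{proof}

In any word, a \emph{tangle} for $\Theta^{\eps\delta}(a,c,d)$ is a pair of non-empty sets $Z\subseteq c\cap\partial_a^\eps Z'$ and $Z'\subseteq d\cap\partial_a^\delta Z$. A tangle exists exactly when $\Theta^{\eps\delta}(a,c,d)\neq\emptyset$. A tangle of a factor is a tangle of the whole word. Conversely, if an open interval of $a$-pieces meets a tangle, then the restriction of the tangle to it is a tangle of every factor containing that interval. This gives the following fact.
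\begin{itemize}
\item[($\star$)] Let $(Z,Z')$ be a tangle of a word, and let $u$ be a factor with no tangle. Then the points of $Z$ in $u$ lie in the $\eps$-most $a$-piece of $u$, and the points of $Z'$ in $u$ lie in its $\delta$-most $a$-piece.
\end{itemize}

Now fix a finite Boolean subalgebra $B$ of $A$. We use its atoms as letters, so that $L$ becomes a word $w$. In any word over this alphabet, each element of $B$ names a set of positions. A \emph{constraint} is a statement $\Sc(a,c)$, $\Gf(a,c)$ or $\Theta^{\eps\delta}(a,c,d)=\bot$ with $a,c,d\in B$. A word is \emph{legal} if every constraint that holds in $A$ is true in the word, with its intended meaning. One-letter words are legal, and so are factors of legal words.

\begin{lemma}\label{lem:sum}
A sum of legal words, indexed by a convex subset of $\Z$, is legal unless the cut between two consecutive summands is a gap violating a $\Gf$-constraint of $A$.
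\end{lemma}
\begin{proof}
Scattered sums of scattered sets are scattered. Each gap of the sum lies inside a summand or between consecutive summands. Finally, suppose that a tangle violates a constraint of $A$. Choose a point of the tangle in each piece that meets it. By ($\star$), each summand contains at most two chosen points. So the pieces meeting the tangle form a scattered set, contrary to ($\dagger$).
\end{proof}

\begin{proposition}\label{prop:legal}
For every $n$ there is a legal word $v\equiv_nw$.
\end{proposition}
\begin{proof}
Assume $n\geq2$. Call a convex subset of $L$ \emph{good} if the corresponding factor is $\equiv_n$ to a legal word. For $x\leq y$, put $x\sim y$ if $(x',y']$ is good whenever $x\leq x'<y'\leq y$. Having a last point is preserved by $\equiv_n$, so Lemma~\ref{lem:sum} shows that $\sim$ is transitive. Extended symmetrically, it is a definable condensation. A convex subset of a class is a sum of intervals $(x_i,x_{i+1}]$, indexed by a convex subset of $\Z$, together with its first point if it has one. By Lemma~\ref{lem:sum} it is good. It therefore suffices to show that there is only one class.

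Suppose that two classes are adjacent. An interval $(x,y]$ meeting both is a sum of two good sets. Replace them by equivalent legal words. This does not affect whether the cut between them is a gap, nor which letters occur arbitrarily close to it on each side. By Lemmas~\ref{lem:definable}(i) and~\ref{lem:sum}, the result is legal. So the two classes coincide, a contradiction.

Hence, if there are several classes, they form a dense chain. Choose an open interval $I$ between two classes in which each $\equiv_n$-type of class that occurs does so densely. Let $\Delta$ be the set of letters occurring in $I$. Take inequivalent $x<y$ in $\bigcup I$. Then $(x,y]$ is a densely indexed sum of convex subsets of classes. Replace each summand by an equivalent legal word, obtaining $v'$. We check that $v'$ is legal. This makes all points of $\bigcup I$ equivalent, which is again a contradiction.

Suppose that $\Sc(a,c)$ or $\Gf(a,c)$ holds in $A$. If some letter of $\Delta$ is not below $a$, each $a$-block of $v'$ lies in one summand, so the constraint is true in $v'$. Otherwise, (C2) and Lemma~\ref{lem:definable}(ii) show that no letter of $\Delta$ is below $c$, and the constraint is trivially true.

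Suppose that $v'$ has a tangle $(Z,Z')$ for a constraint $\Theta^{\eps\delta}(a,c,d)=\bot$ of $A$. Then $a$ is not constant on $\Delta$, so no $a$-piece meets two summands. By ($\star$), infinitely many summands have an $\eps$-most piece that meets $c$, and infinitely many have a $\delta$-most piece that meets $d$. These properties have quantifier depth $2$, so each holds for a dense set of classes in $I$. Thus, in $L$, the set $z$ of points of $c$ lying in the $\eps$-most piece of a class of $I$ is non-empty and satisfies $z\subseteq c\cap\partial^\eps_a(d\cap\partial^\delta_az)$. It is given by a formula with two point parameters. Take the union of all instances of this formula that satisfy the inclusion. This union is definable, is non-empty and satisfies the inclusion, contradicting (B).
\end{proof}

\begin{proposition}\label{prop:insert}
For every $n$ there is a legal word $v\equiv_nw$ that violates every constraint $\Sc(a,c)$ or $\Gf(a,c)$ which fails in $A$.
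\end{proposition}
\begin{proof}
We treat the failing constraints one at a time, starting from Proposition~\ref{prop:legal}. Suppose that, for every $n$, some legal word $\equiv_nw$ violates those treated so far, and let $Q(a,c)$ be the next one. If $Q=\Gf$ and $\Edge(a,c,e)$ holds in $L$ for some $e$ definable from $B$, then for large $n$ every word $\equiv_nw$ violates $Q(a,c)$. So assume this is not the case. The side condition of (C3) then holds for all $a'\leq a$ and all $e$ definable from $B$.

Choose $b\leq a$ minimal in $B$ such that $Q(b,c)$ fails in $A$, and let $\Delta$ be the set of letters below $b$. By (C1), $b\wedge c\neq\bot$. For $\tau\in\Delta$, minimality gives $Q(b\wedge\neg\tau,c)$. Therefore, by (C3)(a),
\begin{equation}\label{eq:perm}
Q(b,\tau)\text{ fails in $A$ for every }\tau\in\Delta.
\end{equation}

\noindent\textbf{Claim.} For every $m$, some $b$-block of $L$ is $(\Delta,m)$-long.

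\noindent\emph{Proof of Claim.} Otherwise, apply Lemma~\ref{lem:slice} to the condensation into $b$-pieces, and intersect the sets $s_j$ with $b$. Each $s_j$ lies below some $b\wedge\neg\tau$ or has only singleton blocks, so $Q(s_j,c)$ holds by (C1). Also, $s_j$ is a final segment of each block of $s_1\vee\dots\vee s_j$. Induction on $j$, using (C3)(b), gives $Q(b,c)$, a contradiction. The Claim is proved.

\medskip
Fix $n$. For $m$ large, the finite Ramsey theorem shows that every $(\Delta,m)$-long $b$-block contains a factor $u=(x,y]$, with $x$ in the block, such that $u\equiv_nuu$ and the letters of $u$ are exactly those in $\Delta$. The Claim for this $m$ is a first-order property of $w$. Using the induction hypothesis at a sufficiently large depth, we obtain a legal word $v_0uv_1\equiv_nw$ that violates the earlier constraints. Here $u$ is as described, $v_0$ and $u$ have last points, and $v_1$ may be empty. Put
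\[v:=v_0u^Kv_1,\qquad K:=\begin{cases}\omega+\omega^*&\text{if }Q=\Gf,\\ \omega+\sum_{q\in\Q}\Z+\omega^*&\text{if }Q=\Sc.\end{cases}\]
The chain $K$ is infinite and discrete with endpoints, so it is $\equiv_n$ to all large finite chains. Hence $u^K\equiv_nu$ and $v\equiv_nw$. Since $b\leq a$ and $b\wedge c\neq\bot$, the word $v$ violates $Q(a,c)$. Each earlier violation is witnessed within one of $v_0,u,v_1$, and so survives.

It remains to show that $v$ is legal. It is the sum of $v_0u^\omega$, copies of $u^\Z$ (if $Q=\Sc$), and $u^{\omega^*}v_1$. These summands are legal by Lemma~\ref{lem:sum}. Let $Q'(a',c')$ hold in $A$, where $Q'$ is $\Sc$ or $\Gf$. If $b\nleq a'$, every $a'$-block of $v$ lies in one summand. If $b\wedge c'=\bot$, any violation would lie in $v_0$ or $v_1$. In the remaining case, (C1) gives $Q'(b,\tau)$ for some $\tau\in\Delta$. By \eqref{eq:perm} and (C2), this forces $Q=\Gf$ and $Q'=\Sc$. Then $v$ has only two summands, so $Q'(a',c')$ is true in $v$.

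Finally, let $\Theta^{\eps\delta}(a',c',d')=\bot$ hold in $A$. If $a'$ is constant on $\Delta$, then $v$ and $v_0uv_1$ have the same chain of $a'$-pieces, with the same letters in each piece. Otherwise, no summand has an extreme $a'$-piece on a side that faces another summand, and ($\star$) excludes a tangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
Let a tuple satisfy the quantifier-free formula $\varphi$ in a temporal algebra $A$. We may assume that the tuple generates $A$, so that $A$ is countable. Let $B$ be generated by the values of the subterms of $\varphi$, and take $v$ from Proposition~\ref{prop:insert}, with $n$ large. The natural map from $B$ to $\Pow(v)$ is a Boolean embedding that preserves and reflects $\Sc$ and $\Gf$. It preserves $U^\pm$ and $N^\pm$ whenever the arguments and the value lie in $B$, since these are finitely many first-order facts about $w$.

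Suppose that $z=\Theta^{\eps\delta}(a,c,d)$ in $A$, with $a,c,d,z\in B$. The operation $g(y):=c\wedge\partial^\eps_a(d\wedge\partial^\delta_ay)$ preserves binary joins. By (B), we have $g(z)=z$ and $\Theta^{\eps\delta}(a,c\wedge\neg z,d)=\bot$ in $A$. Both are true in $v$: the first is first-order, and the second is a constraint. Let $t$ be the value of $\Theta^{\eps\delta}(a,c,d)$ in $\Pow(v)$. Then $z\subseteq t$ and $t=g(t)=z\cup g(t\setminus z)$. So $t\setminus z\subseteq\Theta^{\eps\delta}(a,c\setminus z,d)=\emptyset$, and $t=z$. It follows that the image of the tuple satisfies $\varphi$ in $\Pow(v)$.
\end{proof}

\section{$T^*$ is model complete}\label{sec:mc}

Call a set of words \emph{existential} if it is defined by a formula $\exists Y_1\dots\exists Y_k\,(\alpha\wedge\beta)$ of the following form. The sentence $\alpha$ is first-order in $<$, the letters and the $Y_i$. The formula $\beta$ is a conjunction of statements $\Sc(Y_i,Y_j)$, $\Gf(Y_i,Y_j)$ and $\Theta^{\eps\delta}(Y_i,Y_j,Y_l)=\emptyset$.

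\begin{theorem}\label{thm:normal}
Every MSO-definable set of countable words is existential.
\end{theorem}

The proof has four steps, one in each subsection below.
\begin{enumerate}
\item Existential sets are closed under substitution (Lemma~\ref{lem:subst}).
\item The absence of certain configurations of limit points is existential (Lemma~\ref{lem:web}).
\item Products that stay in one $\mathcal J$-class of a finite algebra can be evaluated existentially (Proposition~\ref{prop:smooth}).
\item Induction on $\mathcal J$-classes extends this to all products.
\end{enumerate}

\subsection{Substitution}

Existential sets are clearly closed under finite intersections, and under images and preimages along maps between alphabets. They are also closed under finite unions: use disjoint variables, and note that $\beta$ holds when its variables are empty. We may use first-order definable sets as arguments in $\beta$, since new variables can name them.

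Every condensation is the partition into $a$-pieces for some set $a$. To see this, it suffices to colour the quotient with two colours so that both occur in every $[p,q]$ with $p<q$. First colour alternately along each maximal run of adjacent points. The intervals $[p,q]$ that contain no adjacent points have infinite, still uncoloured interiors. Enumerate them, give opposite colours to two new points in each, and colour the remaining points arbitrarily.

\begin{lemma}\label{lem:subst}
Let $E$ be an existential set of words over $\Gamma$, and let $E_t$, for $t\in\Gamma$, be existential sets of words over $\Sigma$. Then the set of sums $\sum_{i\in I}u_i$ such that $u_i\in E_{t_i}$, for some word $(t_i)_{i\in I}\in E$, is existential.
\end{lemma}
\begin{proof}
Guess a set $D$ whose pieces are the summands, the label $t_i$ of each summand, and a set $R$ with exactly one point in each summand. Represent each witness $a$ for $E$ by the corresponding union $a^*$ of summands. Represent each witness for $E_t$ by a single set, contained in the summands labelled $t$. All first-order requirements remain first-order.

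Let $Q$ be $\Sc$ or $\Gf$. A requirement $Q(a,c)$ on the index word becomes $Q(a^*,c^*\cap R)$. For $\Gf$, note that an $R$-gap cannot lie inside a summand or at one of its ends. A requirement $\Theta^{\eps\delta}(a,c,d)=\emptyset$ on the index word becomes $\Theta^{\eps\delta}(a^*,c^*,d^*)=\emptyset$.

A requirement $Q(a,c)$ on all summands labelled $t$ becomes the conjunction of $Q(a\cap D,c)$ and $Q(a\setminus D,c)$. For a requirement $\Theta^{\eps\delta}(a,c,d)=\emptyset$ on these summands, guess a set $a'$ whose pieces are the $a$-pieces of the individual summands. Remove from $c$ the $\eps$-most piece of each summand, and from $d$ the $\delta$-most piece, where these exist. Call the results $c'$ and $d'$. A tangle of a summand is a tangle for $\Theta^{\eps\delta}(a',c',d')$. Conversely, by ($\star$), a tangle for the latter yields a tangle of some summand. So the requirement becomes $\Theta^{\eps\delta}(a',c',d')=\emptyset$.
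\end{proof}

\subsection{From webs to tangles}

A \emph{feature} $\phi$ consists of a letter and a non-empty set of signs, called its \emph{sides}. Let $\Phi$ be a non-empty set of features. A \emph{$\Phi$-web} in a word is a family $(Z_\phi)_{\phi\in\Phi}$ of non-empty sets such that every point of $Z_\phi$ carries the letter of $\phi$ and is an $\eps$-limit of $Z_\psi$, for all sides $\eps$ of $\phi$ and all $\psi\in\Phi$. An \emph{$\emptyset$-web} is a subset of order type $\Q$.

\begin{lemma}\label{lem:web}
For each $\Phi$, the words with no $\Phi$-web form an existential set.
\end{lemma}
\begin{proof}
For $\Phi=\emptyset$ use $\Sc(\top,\top)$. Otherwise, guess a set $a$ whose pieces are singletons, so that $\partial^\eps_aZ$ is the set of $\eps$-limits of $Z$. An \emph{instance} is a pair $(x,\phi)$ such that $x$ carries the letter of $\phi$. Guess for each instance $(x,\phi)$ a \emph{record} $(\phi,\eps,\psi)$, where $\eps$ is a side of $\phi$ and $\psi\in\Phi$. Let $X_{\phi\eps\psi}$ be the set of $x$ for which $(x,\phi)$ has this record. We show that there is no $\Phi$-web if, and only if, the records can be chosen so that
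\begin{equation}\label{eq:records}
\Theta^{\eps\delta}(a,X_{\phi\eps\psi},X_{\psi\delta\chi})=\emptyset\quad\text{for all records $(\phi,\eps,\psi)$ and $(\psi,\delta,\chi)$.}
\end{equation}

Suppose that there is no web. We delete instances by transfinite recursion. Let $\Omega^\psi_\alpha$ be the set of $y$ for which the instance $(y,\psi)$ has not been deleted before stage $\alpha$. At stage $\alpha$, delete each remaining $(x,\phi)$ such that $x$ is not an $\eps$-limit of $\Omega_\alpha^\psi$, for some side $\eps$ of $\phi$ and some $\psi$. Give it \emph{rank} $\alpha$ and one such record $(\phi,\eps,\psi)$. If some instances were never deleted, they would form a web. So every instance receives a rank.

Assume that a tangle $(Z,Z')$ violates \eqref{eq:records}. Choose $x\in Z$ such that $(x,\phi)$ has least rank $\alpha$. As $x$ is an $\eps$-limit of $Z'$ but not of $\Omega^\psi_\alpha$, there is $y\in Z'$ such that $(y,\psi)$ has rank $\beta<\alpha$. As $y$ is a $\delta$-limit of $Z$ but not of $\Omega^\chi_\beta$, some open interval is disjoint from $\Omega^\chi_\beta$ and contains a point $x'\in Z$. Then $(x',\phi)$ has rank at most $\beta$, a contradiction.

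Conversely, let records be given, and let $(Z_\phi)$ be a web. Consider only the instances $(x,\phi)$ with $x\in Z_\phi$. Among the open intervals that meet the web, choose one, $I$, in which the set of records of these instances is minimal. Every open subinterval of $I$ that meets the web exhibits all the same records. Let $(\phi,\eps,\psi)$ be one of them. Since $Z_\psi$ meets $I$, some $(\psi,\delta,\chi)$ is among them too. Then $I\cap Z_\phi\cap X_{\phi\eps\psi}$ and $I\cap Z_\psi\cap X_{\psi\delta\chi}$ form a tangle, so \eqref{eq:records} fails.
\end{proof}

\subsection{Evaluating smooth words}

Let $S$ be a finite set with a \emph{product}: a map $\pi$ from words over $S$ to $S$ that sends each one-letter word to its letter and satisfies $\pi(\sum_iu_i)=\pi((\pi(u_i))_i)$. We call $\pi(u)$ the \emph{value} of $u$. In particular, $S$ is a semigroup. We write $s^\omega$ for the value of the constant $\omega$-word. For non-empty $P\subseteq S$, the \emph{shuffle} of $P$ is the word over $P$ of order type $\Q$ in which every letter is dense. It is unique up to isomorphism, and $P^\eta$ denotes its value.

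A set $W$ of words over $S$ is \emph{evaluable} if it is covered by existential sets $E_s\subseteq\pi^{-1}(s)$, for $s\in S$. Subsets and finite unions of evaluable sets are evaluable. By Lemma~\ref{lem:subst}, if $W$ and $W'$ are evaluable, then so is the set of sums of words from $W$ whose word of values lies in $W'$. Finiteness, and the order types $\omega$ and $\omega^*$, are expressed by first-order sentences together with $\Gf(\top,\top)$. Hence the constant $\omega$-words and $\omega^*$-words are evaluable. So are the finite words, by guessing the value of each prefix.

Fix a $\mathcal J$-class $J$ of $S$. We use the following standard facts on Green's relations in finite semigroups \cite{Pin}. The relation $\mathcal R$ is a left congruence and $\mathcal L$ is a right congruence. If $s,st\in J$ then $st\gR s$, and if $t,st\in J$ then $st\gL t$ (\emph{stability}). The intersections of an $\mathcal R$-class and an $\mathcal L$-class of $J$ are non-empty and all have the same size; those containing an idempotent are groups. Any two idempotents of $J$ have the form $st$ and $ts$.

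A word is \emph{smooth} if each factor with at least two positions has its value in $J$.

\begin{proposition}\label{prop:smooth}
The set of smooth words is evaluable.
\end{proposition}
\begin{proof}
We may assume that there is an infinite smooth word and, by symmetry, that it contains an increasing $\omega$-sequence. Ramsey's theorem gives an idempotent $e\in J$ with $e^\omega\in J$. Since $e^\omega=ee^\omega$, stability gives $e=e^\omega t$ for some $t\in S\cup\{1\}$. If $g$ is in the group of $e$, then $g^\omega=e^\omega$, so $g=ge^\omega t=e^\omega t=e$. Thus each $\mathcal R$-class $\rho$ and each $\mathcal L$-class $\lambda$ of $J$ meet in a single element, which we denote by $\langle\rho,\lambda\rangle$.

Since $(st)^\omega=s(ts)^\omega$, the $\omega$-powers of the idempotents of $J$ are all $\mathcal L$-equivalent. Let $\lambda_0$ be their class if they lie in $J$, and an arbitrary $\mathcal L$-class of $J$ otherwise. By Ramsey's theorem and stability, a smooth word without a last point has its value in $\lambda_0$. Define the $\mathcal R$-class $\rho_0$ symmetrically, and put $f:=\langle\rho_0,\lambda_0\rangle$.

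A \emph{decorated word} has letters $(s,\rho,\lambda)$, where $s\in S$ and $\rho,\lambda$ are an $\mathcal R$-class and an $\mathcal L$-class of $J$. Its value is that of its first component. For a convex set $C$, let $\rho(C)$ be the second component at the first point of $C$, or $\rho_0$ if there is no first point. Define $\lambda(C)$ symmetrically, using the third component. Put
\[\val(C):=\begin{cases}\pi(C)&\text{if $C$ is a singleton},\\ \langle\rho(C),\lambda(C)\rangle&\text{otherwise}.\end{cases}\]
The word is \emph{exact} if $\val(C)=\pi(C)$ for all convex $C$. Every smooth word has an exact decoration: by stability, the $\mathcal R$-class of $\pi([x,y])$ does not depend on $y>x$, and symmetrically for $\mathcal L$. Moreover, $\val$ of the whole word is determined by first-order sentences. It therefore suffices to prove that the exact words form an existential set.

We prove that, for $n$ large enough, a decorated word $v$ is exact whenever there is an exact word $v'$ such that
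\begin{itemize}
\item $v'\equiv_nv$;
\item if $v$ has a gap, then so does $v'$;
\item for each $\Phi$, if $v$ has a $\Phi$-web, then so does $v'$.
\end{itemize}
For fixed $v'$, these conditions on $v$ are existential by Lemma~\ref{lem:web}, and only finitely many different conditions arise as $v'$ varies. Since an exact $v$ satisfies them with $v'=v$, this will finish the proof. The number $n$ only has to accommodate the finitely many first-order sentences used below.

\medskip\noindent\textbf{Claim 1.} If $C<C'$ are adjacent convex sets in $v$, then $\val(C)\val(C')=\val(C+C')$.

\noindent\emph{Proof of Claim 1.} If the cut between them is a gap, then $v'$ has a gap. So some product of an element of $\lambda_0$ and an element of $\rho_0$ lies in $J$. By the congruence properties, all such products do, and stability gives the equation.

Otherwise, choose a final segment $D$ of $C$ and an initial segment $D'$ of $C'$ such that $D+D'$ is a closed interval. Make $D$ a singleton only if $C$ is one, and similarly for $D'$. A first-order sentence expresses the equation for all closed intervals split at a cut that is not a gap. This sentence holds in $v'$, hence in $v$. Therefore
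\[\val(C)\val(C')\gL\val(D)\val(C')\gR\val(D)\val(D')=\val(D+D')\in J.\]
If $C$ is a singleton, then $C=D$, and the display shows that $\val(C)\val(C')\in\rho(C+C')$. If not, the same follows from stability. The argument for $\lambda(C+C')$ is symmetric.

\medskip
For $x\leq y$ in $v$, put $x\sim y$ if $\val=\pi$ on all convex subsets of $[x,y]$. By Claim 1, this defines a condensation.

\medskip\noindent\textbf{Claim 2.} We have $\val(C)=\pi(C)$ for every convex subset $C$ of a class.

\noindent\emph{Proof of Claim 2.} By Claim 1 and symmetry, we may assume that $C$ has a first point and no last point. By Ramsey's theorem, $\pi(C)=se^\omega$, where $s\in\rho(C)$ is the value of a bounded initial segment, $e\in J$ is idempotent, and $se=s$. Now $v$ has a gap, or has no last point, or has a non-first point without a predecessor. The same is then true of $v'$, so the smooth word $v'$ has a factor without a last point. It follows that the $\omega$-powers of idempotents of $J$ lie in $J$. Thus $e^\omega\in\lambda_0$ and $e^\omega\gR e$. We get $se^\omega\gR se=s$ and, by stability, $se^\omega\gL e^\omega$. Hence $\pi(C)=\langle\rho(C),\lambda_0\rangle=\val(C)$.

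\medskip
It remains to show that there is only one class. Suppose not. By Claims 1 and 2, no two classes are adjacent, so the classes form a dense chain. The \emph{kind} of a singleton is its letter. The kind of a larger convex set is the pair consisting of its first and last letters, with the entry ``none'' for a missing endpoint. The kind of $C$ determines $\val(C)$. Choose an open interval $I$ of classes in which every kind that occurs is dense, and let $P$ be the set of values of its classes.

\medskip\noindent\textbf{Claim 3.} $P^\eta=f$.

\noindent\emph{Proof of Claim 3.} If all classes in $I$ are singletons, then some open interval of $v$ is the shuffle of their decorated letters. This is first-order, so it also holds in $v'$, and exactness of $v'$ gives $P^\eta=f$.

Otherwise $P$ contains an element $p\in J$. Form a set $\Phi$ of features from the kinds in $I$, as follows. A singleton kind contributes its letter with both sides. Any other kind contributes its first letter with side $-$ and its last letter with side $+$, where these exist. The corresponding endpoints of the classes in $I$ form a $\Phi$-web; if $\Phi=\emptyset$, use one point from each class. So $v'$ has a $\Phi$-web. Let $Z$ be the set of all its points.

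Call a convex set $C$ in $v'$ \emph{well placed} if the points below $C$ form a non-empty set with no last point in which $Z$ is cofinal, and symmetrically above $C$. Let $K$ be a convex set containing points $z_1<\dots<z_5$ of $Z$. Each of $(z_1,z_3)$ and $(z_3,z_5)$ meets every $Z_\phi$, and has a $Z$-gap by ($\dagger$) and ($\ddagger$). Using these points and gaps as ends, we find inside $(z_1,z_5)$ a well placed set of any kind that occurs in $I$.

We now choose well placed sets recursively, so that any two are separated by at least one point. We arrange that, for each chosen set $C$, each point $x\notin C$ and each kind in $I$, a chosen set of that kind lies strictly between $x$ and $C$. There are countably many such tasks. Each can be met: at a finite stage, there is an interval adjacent to $C$, on the side of $x$, that avoids $x$ and all sets chosen so far, and it contains infinitely many points of $Z$.

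The chosen sets, together with the maximal convex sets disjoint from all of them, form a condensation of $v'$. Between any two of its classes lie chosen sets of all the kinds in $I$. Take an open interval of these classes in which every value that occurs is dense, and let $P'$ be the set of these values. Exactness of $v'$ gives $P\subseteq P'$ and $P'^\eta=f$.

Two shuffles of $P'$ separated by the letter $p$ again form a shuffle of $P'$, so $fpf=f$. Then $f(pfp)f=f$, which implies $pfp\in J$. By stability, $pfp$ is both $\mathcal R$-equivalent and $\mathcal L$-equivalent to $p$, so $pfp=p$. In the shuffle of $P$, replace every occurrence of $p$ by the word consisting of $p$, a shuffle of $P'$, and $p$. This does not change the value, and the result is a shuffle of $P'$. Hence $P^\eta=P'^\eta=f$, which proves Claim 3.

\medskip
Any convex subset of $\bigcup I$ is a sum of at most three sets, each of which is either a convex subset of a class or a union of classes of order type $\Q$. On the former, $\val=\pi$ by Claim 2. On the latter, $\val=f=P^\eta=\pi$ by Claim 3. By Claim 1, all points of $\bigcup I$ are equivalent, a contradiction.
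\end{proof}

\subsection{Proof that $T^*$ is model complete}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Fix an MSO sentence, of quantifier depth $n$. Let $S$ be the finite set of depth-$n$ MSO theories of countable words. By the composition theorem \cite{She} (see also \cite[Sec.~4]{CCP}), the theory of a sum depends only on the word formed by the theories of the summands. This gives a product $\pi$ on $S$. The set defined by the sentence is the preimage, along a map between alphabets, of a union of sets $\pi^{-1}(s)$. So it suffices to show that the set of all words over $S$ is evaluable.

Let $F\subseteq S$ be upward closed in the $\mathcal J$-preorder, and suppose that $\pi^{-1}(F)$ is evaluable. This holds for $F=\emptyset$. Let $J$ be a maximal $\mathcal J$-class outside $F$. We show that $\pi^{-1}(J)$ is evaluable; induction then completes the proof.

Call a word \emph{small} if $\pi([x,y])\in F$ for all $x<y$. Since $F$ is upward closed, every word with value in $F$ is small. By Ramsey's theorem, a small word is a sum of at most three parts: an $\omega^*$-sum of words with a common value in $F$; a single letter or a word with value in $F$; and an $\omega$-sum of words with a common value in $F$. Hence the small words are evaluable.

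Let $\pi(u)\in J$. The union of a linearly ordered family of condensations of $u$ with small classes again has small classes. By Zorn's lemma, there is a maximal such condensation. A convex union of two or more of its classes is not small, so its value is not in $F$. This value is $\mathcal J$-above $\pi(u)$, so it lies in $J$ by maximality of $J$. Thus $u$ is a sum of small words whose word of values is smooth. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:subst} now show that $\pi^{-1}(J)$ is evaluable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:compl}, $T^*$ is a companion of $T$. Let $\varphi(p_1,\dots,p_r)$ be a first-order formula in our signature. An $r$-tuple in $\Pow(L)$ is a word over $\{0,1\}^r$, and the words satisfying $\varphi$ form an MSO-definable set. By Theorem~\ref{thm:normal}, this set is defined by some $\exists\overline Y(\alpha\wedge\beta)$. By Theorem~\ref{thm:stavi}, $\alpha$ is equivalent to an equation $t(\overline p,\overline Y)=\top$. So $\varphi$ is equivalent in every $\Pow(L)$, and therefore modulo $T^*$, to the existential formula $\exists\overline Y(t=\top\wedge\beta)$.
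\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Theorem~\ref{thm:main} identifies MSO on countable linear orders with the theory of the existentially closed temporal algebras of Definition~\ref{def:alg}. We mention three questions that remain.

First, some symbols that are not first-order definable are necessary, by \cite{CCP}, but we have not shown that our signature is minimal. Can the four operations $\Theta^{\eps\delta}$ be replaced by one simpler operation?

Second, \cite{GvG} asks for a direct axiomatization of the existentially closed algebras in the case of $\omega$. Our proof describes $T^*$ through the existence of witnesses for all finite algebras of countable words. A short list of natural existence axioms would be more informative.

Third, countability is used in ($\ddagger$), in the choice of cofinal sequences and in the uniqueness of shuffles. It would be interesting to know whether MSO on $\omega_1$ has a similar characterization, with an additional operator for the closed unbounded filter.

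\end{document}
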